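\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand\bZ{\mathbb Z}
\newcommand\bQ{\mathbb Q}
\newcommand\bR{\mathbb R}
\newcommand\bC{\mathbb C}
\newcommand\bF{\mathbb F}
\newcommand\bA{\mathbb A}
\newcommand\cO{\mathcal O}
\newcommand\cW{\mathcal W}
\newcommand\gA{\mathfrak A}
\newcommand\gB{\mathfrak B}
\newcommand\gP{\mathfrak P}
\newcommand\gQ{\mathfrak Q}
\DeclareMathOperator\N{N}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Orb{Orb}
\DeclareMathOperator\GSp{GSp}
\DeclareMathOperator\Sp{Sp}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\sgn{sgn}
\DeclareMathOperator\disc{disc}

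\title[Abelian varieties with a fixed Frobenius field]{Asymptotic growth of the number of abelian varieties with a fixed Frobenius field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be any CM field, of degree $2g$. We obtain an asymptotic formula for the number of principally polarized abelian varieties of dimension $g$ over the fields $\bF_p$, $p\le x$, whose Frobenius generates $K$. This is the Lang--Trotter problem for Frobenius fields, on average, in every dimension. For generic $K$ we also find the law of the Frobenius angles, and we give an application to curves of genus two over $\bQ$. Finally, we show that the Jacobian of a curve of genus $g$ over a fixed finite field has a simple factor of dimension $\gg\log\log g$. The previous bound was $\gg\sqrt{\log\log g}$.
\medskip

Pour tout corps CM $K$, nous \'evaluons asymptotiquement le nombre de vari\'et\'es ab\'eliennes principalement polaris\'ees sur les corps $\bF_p$, $p\le x$, dont le Frobenius engendre $K$. Nous am\'eliorons aussi la minoration de la dimension du plus grand facteur simple d'une jacobienne sur un corps fini.
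\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the main results}
Let $K$ be a CM field of degree $2g$. Boxall \cite{Box} found the asymptotic number of integers $\alpha$ of $K$ with $\alpha\bar\alpha\in\bZ$ and $\alpha\bar\alpha\le x$. When $\alpha\bar\alpha$ is a prime $p$, such a Weil number determines an isogeny class of abelian varieties over $\bF_p$. Here we count the varieties themselves.

Let $A(K,p)$ be the number of $\bF_p$-isomorphism classes of principally polarized abelian varieties of dimension $g$ over $\bF_p$ whose Frobenius endomorphism generates a field isomorphic to $K$. Put
\[
e=\frac{g(g+1)}4 .
\]

\begin{theo}\label{theo:main}
For every CM field $K$ there is a constant $C_K\ge0$, given by \eqref{eq:CK}, such that
\[
\sum_{p\le x}\frac{A(K,p)}{p^{e}}=(C_K+o(1))\frac{x}{\log x},
\qquad
\sum_{p\le x}A(K,p)=\Bigl(\frac{C_K}{e+1}+o(1)\Bigr)\frac{x^{e+1}}{\log x}
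\]
as $x\to\infty$. If $K$ has a primitive CM type, then $C_K>0$.
\end{theo}

By a theorem of Schappacher \cite{Sch}, $K$ has a primitive type unless it is Galois over $\bQ$ with group the Klein group or the dihedral group of order $8$.

There are about $2p^{2e}$ principally polarized abelian varieties of dimension $g$ over $\bF_p$. So Theorem~\ref{theo:main} says that the probability of having Frobenius field $K$ is $\frac12C_Kp^{-e}$, on average over $p$. For $g=1$ the sum of these probabilities up to $x$ has the order $\sqrt x/\log x$ predicted by Lang and Trotter \cite{LT}. For $g\ge2$ it converges.

As in \cite{Box}, let $\rho_K$ be the number of Galois orbits of CM types of $K$. It equals $1$ when the Galois group of $K$ is as large as possible. Write the Frobenius eigenvalues of a variety over $\bF_p$ as $\sqrt p\exp(\pm i\theta_j)$, and put
\begin{equation}\label{eq:Delta}
\Delta(\theta)=\prod_{j<k}|2\cos\theta_j-2\cos\theta_k|\prod_j|2\sin\theta_j| .
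\end{equation}
The Sato--Tate density for the symplectic group is proportional to $\Delta^2$.

\begin{theo}\label{theo:angles}
Suppose that $\rho_K=1$. As $x\to\infty$, the unordered angles $\theta_1,\dots,\theta_g\in[0,\pi]$ of the varieties counted by $\sum_{p\le x}A(K,p)$ become equidistributed for the probability measure proportional to $\Delta(\theta)\,d\theta$.
\end{theo}

Equivalently, $\prod_j(X-2\cos\theta_j)$ is equidistributed for Lebesgue measure among the monic polynomials with all roots in $[-2,2]$.

In dimension two we can average over curves defined over $\bQ$. For a binary sextic form $f$ with integer coefficients, let $\Pi_f(K;x,y)$ be the number of primes $x<p\le y$, not dividing $2\disc f$, at which the curve $Y^2=f$ has Frobenius field $K$.

\begin{coro}\label{coro:g2}
Let $K$ be a quartic CM field that is not biquadratic. If $x$, $y/x$ and $H/y$ tend to infinity, the mean of $\Pi_f(K;x,y)$ over the forms with coefficients in $[-H,H]$ is asymptotic to $C_K/(\sqrt x\log x)$.
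\end{coro}

These are statements on average. They do not settle the Lang--Trotter problem for any individual variety over $\bQ$, and we give no error term.

Products give abelian varieties of any dimension whose Weil numbers have bounded degree. Serre \cite{Ser} showed that over a fixed finite field only finitely many Jacobians have this property. Our last result, whose proof is independent of the others, improves the quantitative form of his theorem.

\begin{theo}\label{theo:serre}
Let $X$ be a smooth projective geometrically connected curve of genus $g\ge1$ over $\bF_q$. If all the simple factors of its Jacobian have dimension at most $d$, then
\[
\log g\ll d\,(2\sqrt q)^d(\log q)^2,
\]
with an absolute implied constant. For fixed $q$ and $g\to\infty$, it follows that $d\ge(1+o(1))\log\log g/\log(2\sqrt q)$.
\end{theo}

\subsection{Strategy of the proof of Theorem~\ref{theo:main}}
Count the principally polarized varieties attached to a Weil number $\alpha$ with weights inverse to their numbers of automorphisms. The result is a constant multiple of
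\[
p^e\,\Delta(\theta)\Bigl(\prod_\ell s^+_\ell(\alpha)+\sigma(\theta)\prod_\ell s^-_\ell(\alpha)\Bigr),
\]
where $\sigma$ is an explicit sign and the $s_\ell^\pm$ are normalized counts of $\ell$-adic lattices. The second product records the reciprocity obstruction to the existence of a polarization with given local behaviour.

The index of $\bZ[\alpha,\bar\alpha]$ in the ring of integers of $K$ is a power of $p$ in size, and we have no control over the shape of this order at large primes. We therefore need an estimate that is uniform in $\alpha$, namely $s^\pm_\ell(\alpha)=1+O(1/\ell)$. It comes from the fact that the fibres of the characteristic polynomial map have rational singularities. A sieve then allows us to truncate both products.

The truncated expression is a function on a compact group. The Weil numbers of prime size fall into $\rho_K$ families, one for each reflex norm, and each family is equidistributed in a closed subgroup. We allow this subgroup to have smaller dimension, so degenerate and imprimitive CM types are covered.

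\subsection{Earlier work}
Weil numbers of prime size in a fixed field were counted by Greaves and Odoni \cite{GO} and by Boxall and Gruenewald \cite{BG}. We take their description by reflex norms from \cite{Box}. For elliptic curves, the conjecture of Lang and Trotter on Frobenius fields was proved on average by Cojocaru, Iwaniec and Jones \cite{CIJ}. For $g\ge2$ we know only of upper bounds obtained by sieves, such as those of Bloom \cite{Blo} for the reductions of a fixed variety.

The size of an isogeny class is expressed by orbital integrals in the work of Kottwitz \cite{Kot}. Product formulas were given by Gekeler \cite{Gek} for $g=1$ and by Achter, Altu\u g, Garcia and Gordon \cite{AAGG} in general. Proposition~\ref{prop:mass} is a variant of these, summed over all polarizations. The obstruction behind its second term was found by Howe \cite{Ho1}, and the factor $\Delta$ appears in his study \cite{Ho2} of the varieties with minimal endomorphism ring. The link between rational singularities and bounded $\ell$-adic densities is due to Aizenbud and Avni \cite{AA}. We use the uniform version of Cluckers, Glazer and Hendel \cite{CGH}.

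In the situation of Theorem~\ref{theo:serre}, the best bound known to us is $d>\sqrt{\log\log g/(6\log q)}$, due to Elkies, Howe and Ritzenthaler \cite{EHR}. Like them and Serre, we use the positivity of the numbers of points of the curve. They bound the number of possible angles, whereas we use an interval that contains none.

\subsection{Plan of the paper}
In \S\ref{sec:recall} we recall what we need about Weil numbers and ordinary abelian varieties. The mass formula is proved in \S\ref{sec:mass} and its Euler factors are estimated in \S\ref{sec:euler}. Theorems~\ref{theo:main} and~\ref{theo:angles} are proved in \S\ref{sec:mean}. Corollary~\ref{coro:g2} and Theorem~\ref{theo:serre} are proved in \S\ref{sec:curves}.

\section{Reminders on Weil numbers and ordinary abelian varieties}\label{sec:recall}

\subsection{Notation}
Let $K_0$ be the maximal real subfield of $K$. The rings of integers of $K$ and $K_0$ are $\cO$ and $\cO_0$, and their absolute discriminants are $D$ and $D_0$. The group $\mu_K$ of roots of unity in $K$ has order $w$. Let $L\subset\bC$ be the Galois closure of $K$ and $\Gamma$ its Galois group. A subscript $\ell$ on a ring denotes completion at the rational prime $\ell$.

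Until the end of \S\ref{sec:mean}, $p$ is a prime unramified in $K$ and implied constants may depend on $K$. The omitted primes do not affect our theorems.

\subsection{CM types}
Fix a set $\Orb^*$ of representatives of the $\rho_K$ orbits of $\Gamma$ on the CM types of $K$. For $\Phi\in\Orb^*$, let $\hat K\subset L$ be the reflex field and $\N_{\hat\Phi}$ the reflex norm. It maps elements and ideals of $\hat K$ to elements and ideals of $K$ \cite[\S8]{Shi}. For every embedding $\phi$ of $K$,
\begin{equation}\label{eq:reflex}
\phi(\N_{\hat\Phi}\varpi)=\prod_{\gamma\,:\,\phi\in\gamma\Phi}\gamma(\varpi),
\end{equation}
where $\gamma$ runs over $\Gamma$ modulo the stabilizer of $\Phi$. The type $\Phi$ is primitive exactly when distinct $\phi$ give distinct sets of $\gamma$ here \cite[\S8.2]{Shi}.

\begin{prop}[{\cite[Proposition 4.9 and its proof]{Box}}]\label{prop:types}
The map $(\Phi,\gP)\mapsto\N_{\hat\Phi}\gP$ is a bijection from the pairs formed by a type $\Phi\in\Orb^*$ and a prime $\gP\mid p$ of $\hat K$ of degree one, onto the ideals $\mathfrak a\subset\cO$ with $\mathfrak a\bar{\mathfrak a}=p\cO$. If $\gQ$ is a prime of $L$ above $\gP$, then $\Phi$ is the set of $\phi$ such that $\gQ$ divides $\phi(\N_{\hat\Phi}\gP)$. \qed
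\end{prop}

Let $\cW_\Phi(x)$ be the set of $\alpha\in\cO$ such that $\alpha\bar\alpha=p\le x$ and $\alpha\cO=\N_{\hat\Phi}\gP$ for some such $\gP$. These sets partition the Weil numbers that concern us.

Let $J_\Phi$ be the group of fractional ideals $\gA$ of $\hat K$ for which there is $\alpha\in K^\times$ with
\begin{equation}\label{eq:J}
\alpha\cO=\N_{\hat\Phi}\gA,\qquad \alpha\bar\alpha=\N_{\hat K/\bQ}\gA .
\end{equation}
It contains the principal ideals, so it has finite index $n_\Phi$. By Kronecker's theorem, $\gA$ determines $\alpha$ up to $\mu_K$.

\subsection{Ordinary abelian varieties}
Let $\alpha\in\cW_\Phi(x)$ generate $K$. As $p$ is unramified, $\alpha$ and $\bar\alpha$ are coprime. The isogeny class of $\alpha$ is thus ordinary, of dimension $g$. Put $R=\bZ[\alpha,\bar\alpha]$.

A \emph{pair} $(I,\xi)$ consists of an element $\xi\in K^\times$ with $\bar\xi=-\xi$ and an $R$-stable lattice $I\subset K$ that is self-dual for the alternating form $\tr_{K/\bQ}(\xi u\bar v)$. An element $a\in K^\times$ sends $(I,\xi)$ to $(aI,\xi/a\bar a)$.

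\begin{prop}[Deligne \cite{Del}, Howe {\cite[\S4]{Ho1}}]\label{prop:DH}
The isomorphism classes of principally polarized varieties in the isogeny class of $\alpha$ correspond to the $K^\times$-orbits of pairs with $\Im\phi(\xi)>0$ for all $\phi\in\Phi$. Automorphism groups correspond to stabilizers, which lie in $\mu_K$. \qed
\end{prop}

The correspondence depends on an embedding of the Witt vectors of $\overline{\bF}_p$ in $\bC$. We choose one inducing $\gQ$, so that the CM type occurring in \cite{Ho1} is $\Phi$. The opposite sign convention for $\xi$ gives the same counts.

Let $N(\alpha)$ be the number of these classes, and let $M(\alpha)$ be their \emph{mass}, the sum of the inverses of the orders of their automorphism groups. Set $N(\alpha)=M(\alpha)=0$ if $\alpha$ does not generate $K$. The group $\Aut K$ acts freely on the generators, so by Honda--Tate theory
\begin{equation}\label{eq:HT}
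\sum_{p\le x}\frac{A(K,p)}{p^e}=\frac1{|\Aut K|}\sum_{\Phi\in\Orb^*}\ \sum_{\alpha\in\cW_\Phi(x)}\frac{N(\alpha)}{(\alpha\bar\alpha)^e}.
\end{equation}

\section{The norm one torus and the mass formula}\label{sec:mass}

\subsection{Notation}
Let $T$ be the $\bQ$-torus of elements $t$ of $K$ with $t\bar t=1$. Put $\cO^1_\ell=T(\bQ_\ell)\cap\cO_\ell^\times$, and let $h_T$ be the order of $T(\bQ)\backslash T(\bA_f)/\prod_\ell\cO^1_\ell$. Give each $\cO_\ell^1$ volume $1$. The discrete subgroup $T(\bQ)$ of $T(\bA_f)$ meets $\prod_\ell\cO_\ell^1$ in $\mu_K$, so its covolume is $h_T/w$.

Let $\eta$ be the quadratic id\`ele class character of $K_0$ attached to $K$. Write $\eta_\ell$ and $\eta_\infty$ for its restrictions to $K_{0,\ell}^\times$ and $(K_0\otimes\bR)^\times$. Finally put
\[
U_\ell=\{u\in\cO_\ell^\times:u\bar u\in\bZ_\ell^\times\}.
\]

\subsection{The order of a Weil number}
Let $\alpha\in\cW_\Phi(x)$ generate $K$, and write $\phi(\alpha)=\sqrt p\exp(i\theta_\phi)$ for $\phi\in\Phi$. Let $h$ be the characteristic polynomial of $t=\alpha+\bar\alpha$ on $K_0$, and let $R_0=\bZ[t]$. Then $R=R_0\oplus R_0\alpha$ and $R\cap K_0=R_0$. Both steps of the tower $\bZ\subset R_0\subset R$ are monogenic. Hence the trace dual of $R$ is $\xi_\alpha R$, where
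\[
\xi_\alpha=\frac1{h'(t)(\alpha-\bar\alpha)} ,
\]
and $(R,\xi_\alpha)$ is a pair. Also $|\disc R|=(\disc h)^2\N_{K/\bQ}(\alpha-\bar\alpha)$. It follows that
\begin{equation}\label{eq:index}
i(\alpha):=\frac{[\cO:R]}{[\cO_0:R_0]}=\sqrt{D_0/D}\;p^e\Delta(\theta).
\end{equation}
The product of the conjugates of $h'(t)$ has sign $(-1)^{g(g-1)/2}$. Therefore
\begin{equation}\label{eq:sigma}
\prod_{\phi\in\Phi}\sgn\Im\phi(\xi_\alpha)=\sigma(\theta):=(-1)^{g(g+1)/2}\prod_{\phi\in\Phi}\sgn\sin\theta_\phi .
\end{equation}

\subsection{Local pairs}
Let $\alpha$ be either a Weil number as above or an element of $U_\ell$ that generates $K_\ell$. We define $R_\ell$, $R_{0,\ell}$, $\xi_\alpha$, the ratio of indices $i_\ell(\alpha)$ and pairs over $\bZ_\ell$ by the same formulas. The \emph{weight} of a local pair is the index in $\cO_\ell^1$ of the stabilizer of $I$ in $T(\bQ_\ell)$.

Let $S^+_\ell(\alpha)$ be the sum of the weights over the $K_\ell^\times$-orbits of pairs. Let $S^-_\ell(\alpha)$ be the same sum, with each weight multiplied by $\eta_\ell(\xi/\xi_\alpha)$. These are finite sums. We put
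\[
s_\ell^\pm(\alpha)=S_\ell^\pm(\alpha)/i_\ell(\alpha).
\]
If $\ell$ is unramified and $R_\ell=\cO_\ell$, every unit of $\cO_{0,\ell}$ is the norm of a unit. There is then a single orbit, that of $(R_\ell,\xi_\alpha)$, and $s_\ell^\pm(\alpha)=1$.

\begin{prop}\label{prop:mass}
If $\alpha\in\cW_\Phi(x)$ generates $K$, then
\[
2M(\alpha)=\frac{h_T}w\sqrt{D_0/D}\;p^eF(\alpha),\qquad
F(\alpha)=\Delta(\theta)\Bigl(\prod_\ell s_\ell^+(\alpha)+\sigma(\theta)\prod_\ell s_\ell^-(\alpha)\Bigr).
\]
\end{prop}

\begin{proof}
Fix $\xi$. A lattice is determined by its completions, so $T(\bA_f)$ acts on the lattices $I$ for which $(I,\xi)$ is a pair. An orbit with stabilizer $V$ splits into $T(\bQ)$-orbits of total mass $(h_T/w)/\vol V$. This is $h_T/w$ times the product of the local weights.

It remains to sum over $\nu=\xi/\xi_\alpha$ in $K_0^\times$ modulo norms from $K$. By the Hasse norm theorem and the reciprocity law, these classes correspond bijectively to the families of local classes, almost all trivial, on which $\eta$ is $1$. The positivity condition of Proposition~\ref{prop:DH} fixes the classes at infinity, and gives $\eta_\infty(\nu)=\sigma(\theta)$ by \eqref{eq:sigma}. So we must sum over the families of local pairs such that
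\begin{equation}\label{eq:recip}
\prod_\ell\eta_\ell(\xi_\ell/\xi_\alpha)=\sigma(\theta).
\end{equation}
The indicator of this condition is $\frac12\bigl(1+\sigma(\theta)\prod_\ell\eta_\ell(\xi_\ell/\xi_\alpha)\bigr)$. The formula now follows from \eqref{eq:index}.
\end{proof}

We put $F(\alpha)=0$ when $\alpha$ does not generate $K$.

\section{Euler products}\label{sec:euler}

\subsection{A fixed prime}

\begin{lemm}\label{lemm:fixed}
For each $\ell$, the functions $s^\pm_\ell$ are locally constant and bounded on the set of elements of $U_\ell$ that generate $K_\ell$.
\end{lemm}

\begin{proof}
The order $R_\ell$ and the class of $\xi_\alpha$ modulo norms are locally constant in $\alpha$. This gives the first claim.

There are finitely many $\xi$ modulo norms. Each embeds the torus $\{u:u\bar u\in\bQ_\ell^\times\}$ in $\GSp_{2g}(\bQ_\ell)$ as a maximal torus. The symplectic group is transitive on self-dual lattices. So the part of $S_\ell^+(\alpha)$ belonging to $\xi$ is at most a constant times the orbital integral at $\alpha$ of the indicator of $\GSp_{2g}(\bZ_\ell)$. By Harish-Chandra's theorem \cite[Theorem 14]{HC}, this integral is $O(|D_W(\alpha)|_\ell^{-1/2})$, where $D_W$ is the Weyl discriminant. Up to a unit, $D_W(\alpha)=\disc(h)\N_{K/\bQ}(\alpha-\bar\alpha)$. Hence $|D_W(\alpha)|_\ell^{-1/2}$ is a constant multiple of $i_\ell(\alpha)$. Finally $|s_\ell^-|\le s_\ell^+$.
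\end{proof}

\subsection{Large primes}
Call a local pair \emph{free} if $I\simeq R_\ell$ as an $R_\ell$-module. Let $S_\ell^0(\alpha)$ be the contribution of the free pairs to $S_\ell^+(\alpha)$.

\begin{lemm}\label{lemm:free}
If $\ell$ is unramified in $K$, every free pair has $\eta_\ell(\xi/\xi_\alpha)=1$, and $S^0_\ell(\alpha)=i_\ell(\alpha)(1+O(1/\ell))$.
\end{lemm}

\begin{proof}
We drop the subscript $\ell$ on rings and write $\N$ for the norm to $K_0$. The free orbits are those of $(R,\nu\xi_\alpha)$ with $\nu\in R_0^\times/\N R^\times$. Since $\N\cO^\times=\cO_0^\times$, the first claim follows. Each orbit has weight $[\cO^1:\cO^1\cap R^\times]=[\cO^\times:R^\times]/[\cO_0^\times:\N R^\times]$. Thus
\[
S^0_\ell(\alpha)=[\cO^\times:R^\times]/[\cO_0^\times:R_0^\times].
\]
An order of rank at most $2g$ over $\bZ_\ell$ has at most $2g$ maximal ideals, so its units fill a proportion $1+O(1/\ell)$ of it. This gives the second claim.
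\end{proof}

To bound the other pairs we use the following result.

\begin{theo}[Cluckers, Glazer and Hendel {\cite[Theorem A]{CGH}}]\label{theo:CGH}
Let $\psi:X\to Y$ be a dominant morphism of schemes of finite type over $\bZ$, with $X_\bQ$ and $Y_\bQ$ smooth and geometrically irreducible. Suppose that $\psi_\bQ$ is flat of relative dimension $n$, and that its fibres are reduced with rational singularities. Then for all large primes $\ell$, all $k\ge1$ and all $b\in Y(\bZ/\ell^k)$ with reduction $\bar b\in Y(\bF_\ell)$,
\[
\ell^{-kn}\,\#\psi^{-1}(b)=\ell^{-n}\,\#\psi^{-1}(\bar b)+O_\psi(1/\ell). \qed
\]
\end{theo}

\begin{prop}\label{prop:large}
There is $y_0$ such that, for $\ell>y_0$ and every $\alpha\in\cW_\Phi(x)$ generating $K$,
\[
S^+_\ell(\alpha)=S_\ell^0(\alpha)(1+O(1/\ell)),\qquad s^\pm_\ell(\alpha)=1+O(1/\ell).
\]
The implied constants do not depend on $\alpha$.
\end{prop}

\begin{proof}
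By Lemma~\ref{lemm:free}, $|S_\ell^--S_\ell^0|\le S_\ell^+-S_\ell^0$, and the first estimate implies the second.

\emph{The case $\ell\ne p$.} Here $R_\ell=\bZ_\ell[\alpha]$. Let $\psi:\GSp_{2g}\to\bA^g\times\mathbb G_m$ send a matrix to the first $g$ non-leading coefficients of its characteristic polynomial and to its multiplier. Its relative dimension is $n=2g^2$.

After extracting a square root of the multiplier, $\psi_\bQ$ becomes the product of $\mathbb G_m$ with the adjoint quotient map of $\Sp_{2g}$. By \cite{Ste}, it is flat with normal irreducible fibres, and it is smooth at the regular elements, which are dense in every fibre. In the symplectic group the regular elements are those having a cyclic vector. Each fibre is a bundle over a semisimple class, whose fibre is the unipotent variety of the centralizer. It therefore has rational singularities \cite{Hes}. So Theorem~\ref{theo:CGH} applies. The statements about regular elements persist modulo all large primes.

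Let $Z$ be the fibre of $\psi$ given by the characteristic polynomial of $\alpha$ and the multiplier $p$. A matrix $\gamma\in Z(\bZ_\ell)$ makes $\bZ_\ell^{2g}$ an $R_\ell$-lattice in which the adjoint of $\alpha$ is $\bar\alpha$. All unimodular alternating forms of rank $2g$ over $\bZ_\ell$ are equivalent. Hence the $\Sp_{2g}(\bZ_\ell)$-classes in $Z(\bZ_\ell)$ correspond to the orbits of pairs. By Nakayama's lemma, the free pairs correspond to the set $Z^0$ of matrices with regular reduction.

Give $Z(\bQ_\ell)$ the measure defined by the quotient of the invariant form on $\GSp_{2g}$ by the standard form on $\bA^g\times\mathbb G_m$. The centralizer of each $\gamma\in Z(\bQ_\ell)$ in $\Sp_{2g}$ is identified with $T$ by $\alpha\mapsto\gamma$. On the orbit of $\gamma$, our measure is the quotient of a fixed Haar measure on $\Sp_{2g}(\bQ_\ell)$ by the measure of an invariant form on $T$. That form does not depend on $\gamma$, because all points of $Z$ are conjugate under $\Sp_{2g}(\overline{\bQ}_\ell)$, compatibly with the identifications. The volume of a class is therefore proportional to its weight, and
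\[
S_\ell^+(\alpha)/S_\ell^0(\alpha)=\vol Z(\bZ_\ell)/\vol Z^0 .
\]

Let $r$ be the number of regular points of $Z(\bF_\ell)$. By Hensel's lemma $\vol Z^0=\ell^{-n}r$. The pair $(R_\ell,\xi_\alpha)$ supplies one regular point. Its centralizer in $\Sp_{2g}(\bF_\ell)$ has order $O(\ell^g)$, so $r\gg\ell^n$. The non-regular points lie on a variety of bounded degree and of dimension less than $n$, so there are $O(\ell^{n-1})$ of them. As $Z$ is smooth over $\bQ_\ell$, Theorem~\ref{theo:CGH} gives
\[
\vol Z(\bZ_\ell)=\lim_{k\to\infty}\ell^{-kn}\#Z(\bZ/\ell^k)=\ell^{-n}r+O(1/\ell).
\]
This proves the estimate.

\emph{The case $\ell=p$.} Now $t$ is a unit, so $X^2-tX+p$ splits over $R_{0,p}$ with unit discriminant. Thus $R_p=R_{0,p}\times R_{0,p}$, and conjugation exchanges the factors. All $\xi$ are equivalent, and a self-dual lattice is determined by its first component $I'$, which is an arbitrary $R_{0,p}$-lattice in $K_{0,p}$. The orbits of pairs are the homothety classes of such $I'$, with weights $[\cO_{0,p}^\times:\Aut I']$. They correspond to the $\GL_g(\bZ_p)$-classes of integral matrices with characteristic polynomial $h$. The characteristic polynomial map on $g\times g$ matrices has all the geometric properties used above \cite{Kos,Hes}. The same argument applies, with $\GL_g$ in place of $\Sp_{2g}$ and $n=g^2-g$.
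\end{proof}

\subsection{Truncation}
We enlarge $y_0$ when needed. Let $\delta(\alpha)$ be the discriminant of the characteristic polynomial of $\alpha$ on $K$. If $\ell\nmid\delta(\alpha)$, then $s^\pm_\ell(\alpha)=1$. For a fixed $C>0$ and $\delta(\alpha)\ne0$, put
\[
E_y(\alpha)=\prod_{\ell>y,\ \ell\mid\delta(\alpha)}(1+C/\ell).
\]

\begin{prop}\label{prop:tail}
For $y\ge y_0$,
\[
\limsup_{x\to\infty}\ \frac{\log x}x\sum_{\alpha\in\cW_\Phi(x),\ \delta(\alpha)\ne0}(E_y(\alpha)-1)\ll_C\frac1y .
\]
\end{prop}

\begin{proof}
We have $E_y(\alpha)-1=\sum_mC^{\omega(m)}/m$. Here $m>1$ runs over the squarefree divisors of $\delta(\alpha)$ with no prime factor at most $y$, and $\omega(m)$ is the number of prime factors of $m$. Fix a small $\kappa>0$. Since $|\delta(\alpha)|\le x^{O(1)}$, the divisor bound shows that the terms with $m>x^\kappa$ contribute $O(x^{-\kappa/2})$.

Let $n=[\hat K:\bQ]$, and choose integral ideals $\gB$ representing $J_\Phi$ modulo principal ideals. The prime $\gP$ attached to $\alpha$ satisfies $\gP\gB=(\varpi)$ for one of them. By the unit theorem we may assume that all conjugates of $\varpi$ are $O(x^{1/n})$. Then $\alpha=\beta^{-1}\N_{\hat\Phi}\varpi$, where $\beta$ is one of the $w$ elements attached to $\gB$ by \eqref{eq:J}. So $\delta(\alpha)=P(\varpi)$, where $P$ belongs to a finite list of rational polynomials in the coordinates of $\varpi$. We discard those that vanish identically.

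For $\ell>y_0$, each remaining $P$ has $O(\ell^{n-1})$ zeros modulo $\ell$. The condition $m\mid\delta(\alpha)$ thus confines $\varpi$ to $O(1)^{\omega(m)}m^{n-1}$ classes modulo $m$. Apart from $O(x^\kappa)$ values of $\alpha$, the norm of $\varpi$ has no prime factor below $x^\kappa$ except those of the norm of $\gB$. For $m\le x^\kappa$ and $\kappa$ small, Selberg's upper bound sieve leaves
\[
\ll\frac{x}{m^n\log x}\prod_{\ell\mid m}(1-1/\ell)^{-n}
\]
such $\varpi$ in each class. Hence $m$ divides $\delta(\alpha)$ for $\ll C_1^{\omega(m)}x/(m\log x)$ values of $\alpha$, where $C_1$ depends only on $K$. The upper limit in the statement is then $\ll\prod_{\ell>y}(1+CC_1/\ell^2)-1\ll1/y$.
\end{proof}

From now on $C$ is large enough that $|s_\ell^\pm-1|\le C/\ell$ and $S^0_\ell/i_\ell\ge(1+C/\ell)^{-1}$ for $\ell>y_0$. Applied with a still larger constant, the proposition shows that $E_{y_0}^2$ has bounded mean.

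\section{The mean value}\label{sec:mean}

\subsection{Equidistribution of Weil numbers}
Fix $\Phi\in\Orb^*$ and $y\ge y_0$. Let $\Lambda_y$ be the group of $\alpha$ satisfying \eqref{eq:J} for some $\gA$ coprime to all $\ell\le y$. Consider
\[
\iota:\Lambda_y\to T(\bR)\times\prod_{\ell\le y}U_\ell,\qquad
\iota(\alpha)=\bigl(\alpha/\sqrt{\alpha\bar\alpha},\ (\alpha)_{\ell\le y}\bigr).
\]
Let $H_y$ be the closure of its image, with its Haar probability measure. We use the angles $(\theta_\phi)_{\phi\in\Phi}$ as coordinates on $T(\bR)$. We ignore the finitely many $\alpha\in\cW_\Phi(x)$ with $p\le y$.

By weak approximation in $\hat K$, the group $H_y$ contains the normalized image of $(\hat K\otimes\bR)^\times$ under $\N_{\hat\Phi}$, placed in the first factor. It likewise contains the image of $(\cO_{\hat K}\otimes\bZ_\ell)^\times$, placed in the factor $U_\ell$. We call these its \emph{local subgroups}.

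\begin{lemm}\label{lemm:hecke}
We have $\#\cW_\Phi(x)\sim(w/n_\Phi)\,x/\log x$, and the points $\iota(\alpha)$, $\alpha\in\cW_\Phi(x)$, become equidistributed in $H_y$.
\end{lemm}

\begin{proof}
The count follows from the prime ideal theorem for ideal classes. Let $\chi\ne1$ be a character of $H_y$. If $\chi\circ\iota$ is non-trivial on $\mu_K$, its sum over $\cW_\Phi(x)$ vanishes.

Otherwise $\gA\mapsto\chi(\iota(\alpha))$ is a non-trivial character of the group of ideals in $J_\Phi$ coprime to all $\ell\le y$. On a principal ideal $(\varpi)$ it is a continuous function of the images of $\varpi$ at infinity and at the primes $\ell\le y$. So its $n_\Phi$ extensions to all ideals coprime to these primes are non-trivial unitary Hecke characters. They are trivial on the positive integers congruent to $1$ modulo a suitable integer. Hence none is a power of the norm. By Hecke's theorem \cite[Chapter XV]{Lan}, each has sum $o(x/\log x)$ over the primes of norm at most $x$. Averaging the extensions picks out the primes in $J_\Phi$, and Weyl's criterion applies.
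\end{proof}

For $u=(\theta,(u_\ell))\in H_y$, put
\[
F_y(u)=\Delta(\theta)\Bigl(\prod_{\ell\le y}s^+_\ell(u_\ell)+\sigma(\theta)\prod_{\ell\le y}s^-_\ell(u_\ell)\Bigr)
\]
if each $u_\ell$ generates $K_\ell$, and $F_y(u)=0$ otherwise.

For distinct embeddings $\phi,\phi'$ of $K$, consider the character $r=\phi/\phi'$. It can be evaluated on each component of $u$, after embedding $L$ in $\overline{\bQ}_\ell$. Call $r$ \emph{variable} if the algebraic character $r\circ\N_{\hat\Phi}$ is non-trivial. By \eqref{eq:reflex}, $\phi/\bar\phi$ is always variable, and all $r$ are variable if $\Phi$ is primitive.

\begin{lemm}\label{lemm:null}
If $r$ is variable, the closed set of $u\in H_y$ having a component at which $r=1$ has measure zero. The function $F_y$ is bounded and is continuous almost everywhere.
\end{lemm}

\begin{proof}
The level sets of a non-trivial algebraic character on $(\hat K\otimes\bR)^\times$ or on $(\cO_{\hat K}\otimes\bZ_\ell)^\times$ are null. Integrating first over a local subgroup gives the first claim.

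If $r$ is not variable, it is trivial on a subgroup of finite index of $\Lambda_y$. Then $H_y$ is a finite union of open cosets, on each of which $r$ takes one and the same value in $L$ at all components. If that value is $1$, then $\Delta$ and $F_y$ vanish on the coset.

Outside these cosets and the null sets above, no $r$ takes the value $1$ at any component. There $\sigma$ is locally constant and each $u_\ell$ generates $K_\ell$. We conclude by Lemma~\ref{lemm:fixed}.
\end{proof}

\begin{prop}\label{prop:mean}
For every continuous function $f$ on $T(\bR)$, the limit
\[
I_\Phi(f)=\lim_{y\to\infty}\int_{H_y}f(\theta)F_y(u)\,du
\]
exists, and the mean of $f(\theta)F(\alpha)$ over $\cW_\Phi(x)$ tends to $I_\Phi(f)$.
\end{prop}

\begin{proof}
By Lemmas~\ref{lemm:hecke} and~\ref{lemm:null}, the mean of $f(\theta)F_y(\iota(\alpha))$ tends to $\int_{H_y}fF_y$. If $\alpha$ does not generate $K$, both $F(\alpha)$ and $F_y(\iota(\alpha))$ vanish. Otherwise Lemma~\ref{lemm:fixed} and Proposition~\ref{prop:large} give
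\[
|F(\alpha)-F_y(\iota(\alpha))|\ll(\log y)^C\,(E_y(\alpha)-1).
\]
By Proposition~\ref{prop:tail}, the upper limit of the mean of this difference is $O((\log y)^C/y)$. So the integrals form a Cauchy family, and the result follows on letting $y\to\infty$.
\end{proof}

\subsection{Automorphisms}

\begin{lemm}\label{lemm:aut}
The mean of $p^{-e}|N(\alpha)-2M(\alpha)|$ over $\cW_\Phi(x)$ tends to $0$.
\end{lemm}

\begin{proof}
Only generators $\alpha$ matter. The difference is at most $w$ times the mass of the pairs stable under some $\zeta\in\mu_K$ other than $\pm1$. By the proof of Proposition~\ref{prop:mass} and the bounds of \S\ref{sec:euler}, this mass is $O(p^eE_{y_0}(\alpha))$.

Let $y\ge\max(y_0,w)$. Suppose that $\alpha-\bar\alpha$ is divisible by a prime $\mathfrak l$ above some $\ell>y$. Every $a\in R_\ell$ then satisfies $a\equiv\bar a\pmod{\mathfrak l}$, while $\zeta$ does not. So $\zeta\notin R_\ell$, and a pair stable under $\zeta$ is not free at $\ell$. By Proposition~\ref{prop:large}, the bound improves to $O(p^eE_{y_0}(\alpha)/y)$.

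Now apply Lemmas~\ref{lemm:hecke} and~\ref{lemm:null} to the characters $\phi/\bar\phi$. Outside an arbitrarily small proportion of $\cW_\Phi(x)$, the norm of $\alpha-\bar\alpha$ is $\gg p^g$ and has bounded valuation at each $\ell\le y$. The $\alpha$ admitting no prime $\mathfrak l$ as above therefore have density zero. Their contribution tends to $0$ by Cauchy--Schwarz, since $E_{y_0}^2$ has bounded mean. The upper limit of the mean in the statement is thus $O(1/y)$ for every $y$.
\end{proof}

\subsection{The constant $C_K$}
Combine \eqref{eq:HT}, Propositions~\ref{prop:mass} and~\ref{prop:mean}, and Lemmas~\ref{lemm:hecke} and~\ref{lemm:aut}. We obtain the first formula of Theorem~\ref{theo:main}, with
\begin{equation}\label{eq:CK}
C_K=\frac{h_T}{|\Aut K|}\sqrt{\frac{D_0}{D}}\ \sum_{\Phi\in\Orb^*}\frac{I_\Phi(1)}{n_\Phi}.
\end{equation}
The second formula follows by partial summation. Each $I_\Phi(1)$ is non-negative because $F\ge0$. The next proposition completes the proof of the theorem.

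\begin{prop}
If $\Phi$ is primitive, then $I_\Phi(1)>0$.
\end{prop}

\begin{proof}
By \eqref{eq:reflex}, the angles $\theta_\phi$ of $\N_{\hat\Phi}\varpi$ are linear forms in the arguments of $\varpi\in(\hat K\otimes\bR)^\times$, with all coefficients $\pm1$. As $\Phi$ is primitive, no two of them are equal or opposite, so no two are proportional. Their product therefore takes both signs near $0$. Hence $\sigma=1$ on a non-empty open subset of $H_{y_0}$.

All the characters $r$ are variable. By Lemma~\ref{lemm:null}, we can shrink this subset so that $\Delta$ is bounded below and the $i_\ell$, $\ell\le y_0$, are defined and bounded on it. By Lemma~\ref{lemm:hecke}, it contains $\iota(\alpha)$ for a positive proportion of the $\alpha$.

For such $\alpha$, take the pair $(R_\ell,\xi_\alpha)$ when $\ell\le y_0$ and any free pair when $\ell>y_0$. These families satisfy \eqref{eq:recip}, by Lemma~\ref{lemm:free}. Thus
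\[
M(\alpha)\gg\prod_{\ell>y_0}S_\ell^0(\alpha)\gg p^e/E_{y_0}(\alpha).
\]
Since $E_{y_0}$ has bounded mean, Cauchy--Schwarz shows that the mean of $F$ is bounded below by a positive constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:angles}]
If $\rho_K=1$, every CM type is conjugate to $\Phi$. All sign patterns then occur in \eqref{eq:reflex}, so the linear forms $\theta_\phi$ are independent. It follows that $\Phi$ is primitive and that the archimedean local subgroup is all of $T(\bR)$. So $H_y=T(\bR)\times H'_y$ for a closed subgroup $H'_y$ of $\prod_{\ell\le y}U_\ell$.

Let $f$ be continuous, symmetric and even in each angle. The function $f\Delta\sigma$ is odd in each angle and has integral zero. Hence
\[
I_\Phi(f)=\int_{T(\bR)}f\Delta\cdot\lim_{y\to\infty}\int_{H'_y}\prod_{\ell\le y}s^+_\ell .
\]
The last factor is positive and does not depend on $f$. Insert $f$ in \eqref{eq:HT} and argue as for Theorem~\ref{theo:main}. After partial summation, the mean of $f$ over the varieties counted tends to $I_\Phi(f)/I_\Phi(1)=\int f\Delta/\int\Delta$.
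\end{proof}

\section{The case of Jacobians}\label{sec:curves}

\subsection{The case $g=2$}

\begin{proof}[Proof of Corollary~\ref{coro:g2}]
The field $K$ has no proper CM subfield, so its types are primitive and $C_K>0$. Let $p$ be odd and unramified in $K$. No power of an ordinary Weil number is real, so the surfaces with Frobenius field $K$ are geometrically simple. By the theorems of Weil and Torelli, each principally polarized one is the Jacobian of a unique curve of genus two over $\bF_p$, with the same automorphism group.

Let $m_p$ be the total mass of these surfaces. By Theorem~\ref{theo:main} and Lemma~\ref{lemm:aut},
\[
\sum_{p\le x}m_p\,p^{-3/2}\sim\frac{C_K}2\,\frac x{\log x}.
\]
A curve $X$ of genus two over $\bF_p$ is given by exactly $|\GL_2(\bF_p)|/|\Aut X|$ separable binary sextics. Each residue class modulo $p\le y$ contains a proportion $p^{-7}(1+O(y/H))$ of our forms. The required mean is therefore
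\[
(1+o(1))\sum_{x<p\le y}m_p\,p^{-3}\sim\frac{C_K}2\int_x^y\frac{dt}{t^{3/2}\log t}\sim\frac{C_K}{\sqrt x\log x}.\qedhere
\]
\end{proof}

\subsection{Large genus}

\begin{proof}[Proof of Theorem~\ref{theo:serre}]
All constants in this proof are absolute. Let $\sqrt q\exp(i\theta_j)$, $1\le j\le2g$, be the Frobenius eigenvalues. Each $2\sqrt q\cos\theta_j$ is a root of a monic integer polynomial of degree at most $d$ whose roots lie in $[-2\sqrt q,2\sqrt q]$. If it is not zero, its norm has modulus at least $1$, and so
\[
|\cos\theta_j|\ge\gamma:=(2\sqrt q)^{-d}.
\]
Thus no angle lies in the open interval $(\pi/2-\gamma,\pi/2)$. Let $J$ be the middle half of this interval.

Put $m=\lceil40/\gamma\rceil$ and $r=\lceil c\log(1/\gamma)\rceil$, with $c$ large. Let $k$ be the multiple of
\[
\left(\frac{\sin(m\theta/2)}{m\sin(\theta/2)}\right)^{2r}
\]
that has mean $1$. As a normalized power of the Fej\'er kernel, it has the form
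\[
k(\theta)=1+2\sum_{1\le n<mr}k_n\cos n\theta,\qquad 0\le k_n\le1 .
\]
In particular $k(0)\le2mr$. If $\theta$ is at distance at least $\gamma/4$ from $2\pi\bZ$, then $m|\sin(\theta/2)|\ge3$. For $c$ large this gives $k(\theta)\le2mr\,9^{-r}\le\gamma^2/1000$.

Let $G(\theta)=\frac1{2g}\sum_jk(\theta-\theta_j)$. Then $G\ge0$ everywhere and $G\le\gamma^2/1000$ on $J$. By the trace formula,
\[
G(\theta)=1+\sum_{1\le n<mr}(a_n-b_n)\cos n\theta,
\]
where
\[
a_n=\frac{k_n(q^{n/2}+q^{-n/2})}g\ge0,\qquad b_n=\frac{k_n\,\#X(\bF_{q^n})}{g\,q^{n/2}}\ge0 .
\]
Put $a=\sum a_n$. The inequality $G(0)\ge0$ gives $\sum b_n\le1+a$. For $n\ge1$, the mean of $\cos n\theta$ on $J$ has modulus at most
\[
\frac{|\sin(n\gamma/4)|}{n\gamma/4}\le\frac{\sin(\gamma/4)}{\gamma/4}\le1-\frac{\gamma^2}{100}.
\]
Averaging $G$ over $J$, we find
\[
\frac{\gamma^2}{1000}\ge1-a-(1+a)\Bigl(1-\frac{\gamma^2}{100}\Bigr)\ge\frac{\gamma^2}{100}-2a .
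\]
So $\gamma^2\ll a\ll q^{mr/2}/g$. It follows that
\[
\log g\ll mr\log q\ll\gamma^{-1}\log(1/\gamma)\log q\ll d\,(2\sqrt q)^d(\log q)^2.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAGG} J. Achter, S. A. Altu\u g, L. Garcia and J. Gordon, \emph{Counting abelian varieties over finite fields via Frobenius densities}, Algebra Number Theory 17 (2023).

\bibitem{AA} A. Aizenbud and N. Avni, \emph{Representation growth and rational singularities of the moduli space of local systems}, Invent. Math. 204 (2016).

\bibitem{Blo} S. Bloom, \emph{The square sieve and a Lang--Trotter question for generic abelian varieties}, J. Number Theory 191 (2018).

\bibitem{Box} J. Boxall, \emph{Croissance asymptotique de nombres de Weil appartenant \`a un corps de nombres fix\'e}, arXiv:1711.04277.

\bibitem{BG} J. Boxall and D. Gruenewald, \emph{Heuristics on pairing-friendly abelian varieties}, LMS J. Comput. Math. 18 (2015).

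\bibitem{CGH} R. Cluckers, I. Glazer and Y. Hendel, \emph{A number theoretic characterization of $E$-smooth and (FRS) morphisms: estimates on the number of $\bZ/p^k\bZ$-points}, Algebra Number Theory 17 (2023).

\bibitem{CIJ} A. C. Cojocaru, H. Iwaniec and N. Jones, \emph{The average asymptotic behaviour of the Frobenius fields of an elliptic curve}, preprint.

\bibitem{Del} P. Deligne, \emph{Vari\'et\'es ab\'eliennes ordinaires sur un corps fini}, Invent. Math. 8 (1969).

\bibitem{EHR} N. Elkies, E. Howe and C. Ritzenthaler, \emph{Genus bounds for curves with fixed Frobenius eigenvalues}, Proc. Amer. Math. Soc. 142 (2014).

\bibitem{Gek} E.-U. Gekeler, \emph{Frobenius distributions of elliptic curves over finite prime fields}, Int. Math. Res. Not. (2003).

\bibitem{GO} A. Greaves and R. Odoni, \emph{Weil-numbers and CM-fields. I}, J. Reine Angew. Math. 391 (1988).

\bibitem{HC} Harish-Chandra, \emph{Harmonic analysis on reductive $p$-adic groups} (notes by G. van Dijk), Lecture Notes in Math. 162, Springer, 1970.

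\bibitem{Hes} W. Hesselink, \emph{Cohomology and the resolution of the nilpotent variety}, Math. Ann. 223 (1976).

\bibitem{Ho1} E. Howe, \emph{Principally polarized ordinary abelian varieties over finite fields}, Trans. Amer. Math. Soc. 347 (1995).

\bibitem{Ho2} E. Howe, \emph{Variations in the distribution of principally polarized abelian varieties among isogeny classes}, Ann. H. Lebesgue 5 (2022).

\bibitem{Kos} B. Kostant, \emph{Lie group representations on polynomial rings}, Amer. J. Math. 85 (1963).

\bibitem{Kot} R. Kottwitz, \emph{Points on some Shimura varieties over finite fields}, J. Amer. Math. Soc. 5 (1992).

\bibitem{Lan} S. Lang, \emph{Algebraic number theory}, 2nd ed., Springer, 1994.

\bibitem{LT} S. Lang and H. Trotter, \emph{Frobenius distributions in $\GL_2$-extensions}, Lecture Notes in Math. 504, Springer, 1976.

\bibitem{Sch} N. Schappacher, \emph{Zur Existenz einfacher abelscher Variet\"aten mit komplexer Multiplikation}, J. Reine Angew. Math. 292 (1977).

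\bibitem{Ser} J.-P. Serre, \emph{R\'epartition asymptotique des valeurs propres de l'op\'erateur de Hecke $T_p$}, J. Amer. Math. Soc. 10 (1997).

\bibitem{Shi} G. Shimura, \emph{Abelian varieties with complex multiplication and modular functions}, Princeton University Press, 1998.

\bibitem{Ste} R. Steinberg, \emph{Regular elements of semisimple algebraic groups}, Publ. Math. IH\'ES 25 (1965).

\end{thebibliography}

\end{document}
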